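# Critical bridge spheres from linking numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodman proved that infinitely many nontrivial links have critical bridge spheres. We give a one-page proof, valid for every bridge number $b\ge 3$, whose only tool is the linking number. A second, independent short argument proves criticality for Rodman's explicit plat links and their generalizations, under weaker hypotheses.

## 1. Introduction

Let $F$ be a bridge sphere for a link $L\subset S^3$. It divides $S^3$ into an upper ball $V_+$ and a lower ball $V_-$, and we call the points of $F\cap L$ *marked*. An *upper* (or *lower*) *compressing disk* is a disk properly embedded in $V_+$ (or $V_-$) and disjoint from $L$, whose boundary has at least two marked points on each side. A *weak reducing pair* $(D,E)$ consists of an upper compressing disk $D$ and a lower compressing disk $E$ that are disjoint.

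We use the same definition as Rodman [8]. The sphere $F$ is **critical** if the isotopy classes of compressing disks can be coloured red and blue so that

1. the two disks of every weak reducing pair have the same colour, and
2. there is a weak reducing pair of each colour.

Bachman [1] showed that critical surfaces are exactly the topologically minimal surfaces of index 2.

### Previous results

Lee [4] showed that the 3-bridge sphere of the unknot is critical. Rodman's main theorem [8] is that *there is an infinite family of nontrivial links with critical bridge spheres*. His examples are alternating 4-bridge plats. Pongtanapaisan and Rodman [6] extended his argument to every $b\geq3$ and to knots. Both papers colour exactly two disks blue. They must then show that no other disk forms a weak reducing pair with either one, which takes a long analysis of how disk boundaries run through a "labyrinth".

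The existence statement also follows by applying Lee's perturbation theorem [5] to 2-bridge knots. That route gives non-minimal bridge spheres, and it requires building a retraction of the disk complex by disk surgery and band sums.

### What is new

**Theorem 1.** *For every $b\ge3$ there are infinitely many non-split, and hence nontrivial, $b$-component links of bridge number $b$ that have a critical $b$-bridge sphere.*

This contains Rodman's main theorem, and Section 2 is its entire proof. The new idea is to colour a disk only by the link component it cuts off. We then never have to decide whether two disks are isotopic, so we need no minimal position, outermost arcs or disk surgery.

Step 2 of the proof uses non-split sublinks to force weak reducing pairs to consist of caps. This observation appears in Pongtanapaisan and Rodman [7, §3.2], as a first step towards showing that certain bridge spheres are *not* topologically minimal. We prove it directly.

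Rodman also proves a more specific statement about his plats. Section 3 recovers it, for all $b\geq 3$, as Theorem 2. We drop both his non-perturbation hypothesis and the assumption in [6, 8] that the rows of twists alternate in sign. Section 3 is not needed for the main theorem, and neither section relies on a result from the cited papers.

### Notation

Take $F=\mathbb R^2\cup\{\infty\}$, with marked points $1,\dots,2b$ on the $x$-axis. For $1\le k\le 2b-1$, let $U_k$ be the round disk of radius $3/4$ centred at $k+\frac12$, and put $c_k=\partial U_k$.

The *plat closure* of a braid on $2b$ strands joins the points $2i-1$ and $2i$ by a semicircle, at both the top and the bottom, for each $i$. We place $F$ at the top of the braid. Sliding a level sphere up the braid gives a homeomorphism $h$ of $F$ that permutes the marked points, and we identify the braid with $h$.

Each semicircle bounds a flat half-disk, and the frontier of a neighbourhood of this half-disk is a compressing disk. Thus, for $1\le i\le b$, we have

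- an upper compressing disk $D_i$ with $\partial D_i=c_{2i-1}$, and
- a lower compressing disk $E_i$ with $\partial E_i=h(c_{2i-1})$.

## 2. Proof of Theorem 1

**Step 1: the links.** Choose disjoint disks $P,Q\subset\mathbb R^2$ such that

- the marked points in $P$ are $2,4,\dots,2b-2$, and $P$ misses $c_{2b-1}$;
- the marked points in $Q$ are $3,5,\dots,2b-1$, and $Q$ misses $c_1$.

For example, take thin neighbourhoods of the straight segments joining these points to $(0,1)$ and to $(2b+1,-1)$, respectively. Let $p$ and $q$ be right-handed full twists of the strands in $P$ and in $Q$. As homeomorphisms they are supported in $P$ and $Q$, so they commute.

For $n\ge1$, let $L_n$ be the plat closure of $h=p^nq^n$. The braid is pure, so $L_n$ has $b$ components $K_1,\dots,K_b$. The component $K_i$ consists of one upper arc and one lower arc, both ending at $2i-1$ and $2i$. (For $b=3$, the link is a chain of three rings.)

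Orient the even strands upwards and the odd strands downwards. A full twist of coherently oriented strands adds 1 to the linking number of each pair of them. So for $i<j$, the braid $p^n$ contributes $n$ to $\operatorname{lk}(K_i,K_j)$ unless $j=b$, and $q^n$ contributes $n$ unless $i=1$. Hence

$$\operatorname{lk}(K_i,K_j)=0\quad\Longleftrightarrow\quad\{i,j\}=\{1,b\}.\tag{$*$}$$

The link $L_n$ is non-split, because $K_2$ links every other component. Its bridge number is $b$, because it has $b$ components. Its least nonzero absolute linking number is $n$, so the links $L_n$ are pairwise distinct.

Call a compressing disk a *cap for $K_i$* if its boundary separates the two marked points of $K_i$ from all the others. This property is invariant under isotopy. Since $b\ge3$, no disk is a cap for two different components.

**Step 2: every weak reducing pair consists of a cap for $K_1$ and a cap for $K_b$.** Let $(D,E)$ be a weak reducing pair. The disjoint circles $\partial D$ and $\partial E$ bound disjoint disks $\Delta$ and $\Delta'$ in $F$, each containing marked points. Let $X\subset V_+$ be the ball bounded by $D\cup\Delta$, and let $Y\subset V_-$ be the ball bounded by $E\cup\Delta'$. Then
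$$Z=X\cup\overline{V_-\setminus Y}$$
is a ball, since it consists of two balls glued along $\Delta$.

Suppose that $K_i$ meets $\Delta$. Its upper arc misses $D$, so it lies in $X$. Both marked points of $K_i$ are therefore in $\Delta$. Its lower arc misses $E$, so it lies outside $Y$. Thus $K_i\subset Z$.

In the same way, if $K_j$ meets $\Delta'$, then its lower arc lies in $Y$ and its upper arc lies outside $X$. Thus $K_j\cap Z=\emptyset$.

For all such $i$ and $j$ we get $i\ne j$ and $\operatorname{lk}(K_i,K_j)=0$, so $\{i,j\}=\{1,b\}$ by $(*)$. Hence one of $\Delta,\Delta'$ meets only $K_1$, and the other meets only $K_b$.

**Step 3: the colouring.** Colour blue all upper caps for $K_1$ and all lower caps for $K_b$. Colour every other compressing disk red.

By Step 2, a weak reducing pair has one of two types:

- an upper cap for $K_1$ and a lower cap for $K_b$, which are both blue;
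- an upper cap for $K_b$ and a lower cap for $K_1$, which are both red.

Both types occur. The disks $D_i$ and $E_i$ are caps for $K_i$. Since $p$ fixes $c_{2b-1}$ and $q$ fixes $c_1$,
$$(\partial D_1,\partial E_b)=\big(q^n(c_1),\,q^n(c_{2b-1})\big),\qquad
(\partial D_b,\partial E_1)=\big(p^n(c_{2b-1}),\,p^n(c_1)\big).$$
The circles $c_1$ and $c_{2b-1}$ are disjoint. So $(D_1,E_b)$ is a blue weak reducing pair and $(D_b,E_1)$ is a red one. Therefore $F$ is critical. ∎

## 3. Rodman's explicit plats

Let $\sigma_k$ be the half twist supported in $U_k$. It rigidly rotates a smaller concentric disk containing $k$ and $k+1$ through the angle $\pi$. An *even row* is a product $\prod\sigma_k^{t_k}$ over all even $k\in\{1,\dots,2b-1\}$, where either all $t_k\ge2$ or all $t_k\le-2$. An *odd row* is defined in the same way using the odd $k$.

**Theorem 2.** *Let $b\ge3$ and $h=\rho_{2b-5}\circ\dots\circ\rho_1$, where $\rho_1,\rho_3,\dots$ are even rows and $\rho_2,\rho_4,\dots$ are odd rows. Then $F$ is a critical bridge sphere for the plat closure $L$ of $h$.*

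Rodman's links [8, Theorem 6.8 of the arXiv version] have $b=4$ and row signs $+,-,+$. The links of [6] have arbitrary $b$ and alternating row signs. Theorem 2 puts no parity condition on the exponents, so it includes knots.

Here we use Rodman's colouring, but replace the labyrinth by two lemmas. Lemma 3 follows a local pattern through the rows, in the spirit of Johnson and Moriah [3]. Lemma 4 is a form of Whitehead's cut-vertex argument [10]. Related criteria for bridge spheres appear in [2, 9].

### Taut curves

The marked points cut the *axis* $\mathbb R\cup\{\infty\}$ into *segments*. These are $e_k=[k,k+1]$ for $1\le k\le 2b-1$, and one segment $e_0=e_{2b}$ through $\infty$. The axis divides $F$ into a northern and a southern hemisphere.

A *curve* is a simple closed curve in $F$ missing the marked points. Homotopies and isotopies in $F$ also miss the marked points. The axis cuts a transverse curve into *chords*. The curve is *taut* if no chord has both ends on the same segment.

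The complement of the marked points deformation retracts to a graph with one vertex for each hemisphere and one edge for each segment. The successive crossings of a curve with the axis describe an edge loop in this graph. The curve is taut exactly when this loop is cyclically reduced. Uniqueness of reduced edge paths gives two standard facts.

**(T1)** A chord with both ends on one segment cuts off a bigon. Removing innermost bigons makes any curve taut. This cancels adjacent repeated crossings, and the resulting edge loop depends only on the isotopy class. The process preserves disjointness from an essential taut curve, since such a curve cannot enter any of the bigons.

**(T2)** No subarc of a taut curve with both ends on a segment is homotopic into that segment relative to its ends. Otherwise, extending the subarc slightly at both ends would give a reduced edge path of length at least 2 homotopic to one of length at most 1.

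Say that a curve **flanks** $e_k$ if its taut form has both a northern and a southern chord joining $e_{k-1}$ to $e_{k+1}$. For example, $c_k$ flanks $e_k$.

**Lemma 3.** *If $\lambda$ flanks $e_k$, and $\rho$ is a row involving $\sigma_j$ with $j=k\pm1$, then $\rho(\lambda)$ flanks $e_j$.*

*Proof.* Take $\lambda$ taut and write $\{i,j\}=\{k-1,k+1\}$. Let $a$ be a chord of $\lambda$ from $e_i$ to $e_j$.

The map $\rho$ preserves $e_i$ and $e_j$. So no crossing with these segments is cancelled when $\rho(\lambda)$ is made taut: applying $\rho^{-1}$ to the subarc between two cancelling crossings would contradict (T2). Hence the reduced form of $\rho(a)$ appears in the taut form of $\rho(\lambda)$.

To compute it, homotope $a$ in its hemisphere, sliding its ends along their segments, so that it meets the twisting disks only in vertical radii of $U_i$ and $U_j$. Then $\rho(a)$ consists of two spirals.

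- It first spirals out from $e_i$, crossing the axis $|t_i|$ times, alternately on $e_{i-1}$ and $e_{i+1}$. This spiral is absent if $e_i$ is the segment through $\infty$.
- It then spirals in to $e_j$, crossing the axis $|t_j|$ times, alternately on $e_{j-1}$ and $e_{j+1}$.

The two twists have the same direction. So the outermost crossings of the two spirals are both on the left of their disks or both on the right, and they lie on different segments. Thus $\rho(a)$ is already reduced.

Since $|t_j|\ge2$, the first two crossings of the second spiral bound a chord joining $e_{j-1}$ to $e_{j+1}$. This chord lies in the hemisphere opposite to $a$. Apply this to a northern and a southern choice of $a$. ∎

**Lemma 4.** *Let $\lambda$ be a taut curve that misses $e_1\cup e_2$ and flanks $e_4,e_6,\dots,e_{2b-2}$. Let $J$ be a curve disjoint from $\lambda$ and null-homotopic in $V_+\setminus L$. Then the points $3,\dots,2b$ all lie on one side of $J$.*

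*Proof.* Erase the first upper arc and unmark the points $1$ and $2$. The segments $e_0,e_1,e_2$ merge into one, and $\lambda$ remains taut. In this new marked sphere, use (T1) to make $J$ taut while keeping it disjoint from $\lambda$.

Put $O=e_3\cup e_5\cup\dots\cup e_{2b-1}$. Let $G_N$ be the union of $O$ with the northern chords of $\lambda$ that flank $e_4,e_6,\dots,e_{2b-2}$. Define $G_S$ in the same way with the southern chords. Each of these sets is connected and contains all the remaining marked points. It therefore suffices to show that $J$ misses $O$.

The complement in $V_+$ of the remaining upper arcs has free fundamental group, with a basis dual to their flat half-disks. The word of $J$ in this basis records its signed crossings with $O$, and it represents the identity. If the word is nonempty, two adjacent letters cancel. This gives a subarc $\omega$ of $J$, with interior disjoint from $O$, that leaves some $e_j\subset O$ and returns to it on the same side, say the north.

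Close $\omega$ up along $e_j$ and push that piece slightly north. The resulting simple closed curve misses $G_S$, so one of its sides contains no marked point. Then $\omega$ is homotopic into $e_j$, contradicting (T2). ∎

### Proof of Theorem 2

**The curve $\partial E_b$.** Put $\lambda_0=c_{2b-1}$ and $\lambda_r=\rho_r(\lambda_{r-1})$. By induction on $r$:

- $\lambda_r\subset U_{2b-1-r}\cup\dots\cup U_{2b-1}$, because each $U_k$ meets only its neighbours $U_{k\pm1}$;
- $\lambda_r$ flanks every $e_k$ with $2b-1-r\le k\le 2b-1$ and $k\equiv r+1\pmod 2$, by Lemma 3.

Take $r=2b-5$. The curve $\partial E_b=\lambda_{2b-5}$ misses $c_1$, so $(D_1,E_b)$ is a weak reducing pair. Interchanging left and right shows that $(D_b,E_1)$ is another. Moreover, the taut form $\lambda$ of $\partial E_b$ satisfies the hypotheses of Lemma 4.

**Every upper compressing disk $R$ disjoint from $\lambda$ is isotopic to $D_1$.** Shrink $\partial D_1$ towards $e_1$ so that it misses $\lambda$. We first record the following.

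> (†) Let $\Delta\subset F$ be either disk bounded by $\partial D_1$. If a curve in $\Delta$ misses $\lambda$ and is null-homotopic in $V_+\setminus L$, then it does not separate the marked points of $\Delta$.

For the disk containing $3,\dots,2b$, this is Lemma 4. In the other disk, a curve separating $1$ from $2$ is a meridian of the first upper arc, so it is not null-homotopic.

Isotope $R$, keeping it disjoint from $\lambda$, so that it is transverse to $D_1$ and $|\partial R\cap\partial D_1|$ is least. Suppose this number is positive. An arc of $R\cap D_1$ outermost on $R$ cuts off a subarc $\omega\subset\partial R$ that is properly embedded in one of the disks $\Delta$. Through $R$ and then $D_1$, the arc $\omega$ is homotopic in $V_+\setminus L$ to an arc of $\partial D_1$ with the same ends.

By (†), one of the two pieces into which $\omega$ cuts $\Delta$ has no marked point. This piece also misses $\lambda$, because its boundary does and $\lambda$ is essential. Pushing $\partial R$ across it reduces $|\partial R\cap\partial D_1|$, a contradiction.

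So $\partial R$ lies in one of the disks $\Delta$. It encloses some marked point of $\Delta$, and hence all of them by (†). Thus $\partial R$ is parallel to $\partial D_1$. The exterior of the upper arcs in $V_+$ is a handlebody, and so is irreducible. Hence $R$ is isotopic to $D_1$.

**The colouring.** We have shown that, up to isotopy, $D_1$ is the only disk forming a weak reducing pair with $E_b$. Rotating the plat diagram through $\pi$ in its plane gives a plat satisfying the same hypotheses, and exchanges the roles of $D_1$ and $E_b$. So $E_b$ is also the only disk forming a weak reducing pair with $D_1$.

Colour the classes of $D_1$ and $E_b$ blue, and all other classes red. The two disks of every weak reducing pair then have the same colour. The pair $(D_1,E_b)$ is blue. The pair $(D_b,E_1)$ is red, since $c_1$ and $c_{2b-1}$ are not isotopic when $b\ge3$. Therefore $F$ is critical. ∎
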